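# Monotone drawings of graphs on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a graph be drawn on a compact surface with edges that are monotone with respect to a height function. Suppose that any two edges cross an even number of times in each stretch along which they meet the same level curves, stretches at a common endpoint excepted. We prove that all crossings can be removed so that the vertices stay in place and every edge meets the same level curves as before. At each vertex, the order of one set of evenly crossing edges can also be kept. An example of genus 2 shows that it is not enough for every pair of edges to cross an even number of times in total.

## 1 Introduction

Let $S$ be a compact surface, orientable or not, possibly with boundary. A *height function* is a map $h:S\to\mathbb R$ which, in some triangulation, is linear on every triangle and constant on no edge. Up to a homeomorphism of $S$, every Morse function on a closed surface is of this kind, and so is the $x$-coordinate on a disk.

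A point is *regular* if $h$ is the first coordinate in some chart around it, with values in the plane or in the half-plane $y\ge0$. The finitely many other points are *critical*. After the critical points are deleted, the components of the level sets of $h$ are circles and arcs, called *leaves*.

We consider drawings of finite simple graphs in the interior of $S$ in which

1. the edges are simple arcs that avoid the critical points and have no vertex in their interiors;
2. two edges have finitely many common interior points, all of them proper crossings;
3. the vertices have distinct heights, none of which is the height of a critical point.

A drawing is *monotone* if $h$ is injective on every edge. The edges leaving a vertex $v$ upward are then ordered from left to right in a chart around $v$, and so are those leaving it downward. Two monotone drawings with the same vertices *agree* on a set of edges at $v$ if they induce the same two orders on this set. They are *equivalent* if they agree on all edges at every vertex.

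By the theorem of Hanani [Ch34] and Tutte [T70], a graph is planar if it has a plane drawing in which any two non-adjacent edges cross evenly. Pach and Tóth [PT04] proved that an $x$-monotone drawing in which *all* pairs of edges cross evenly is equivalent to a crossing-free one with the same $x$-coordinates. They asked whether adjacent pairs can be exempted. Fulek, Pelsmajer, Schaefer, and Štefankovič [FPSS13] showed that a crossing-free drawing with the same $x$-coordinates then still exists. Fulek, Pelsmajer, and Schaefer [FPS17, FPS16] extended both results to the cylinder, that is, to the sphere with two critical points.

Fulek and Kynčl [FK18] proved a Hanani–Tutte theorem for drawings in a region made of disks and strips, and indicated its extension to cylinders and tori. As in the unified theorem of [FKP17], it keeps the rotation of every vertex whose edges cross one another evenly. It has exceptions, which come from cycles winding several times around an annulus [RS98]. Without monotonicity, the Hanani–Tutte theorem holds on the projective plane [PSS09] and on the torus [FPS20], but fails in genus 4 [FK19].

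We prove that the monotone theorem holds, with no exceptions, for every height function on every surface. In particular, closed level curves may split and merge in any way.

A *run* of two edges is a maximal interval of heights at each of which they meet the same leaf. Every crossing belongs to a run. A monotone drawing is *locally even* if any two edges cross evenly in each of their runs that does not contain a common endpoint. A set of edges at $v$ is *admissible* if any two of them cross evenly in their run containing $v$.

**Theorem 1.** *Let $\mathcal D$ be a locally even monotone drawing of a graph $G$ on a compact surface with a height function. For each vertex $v$, let $F_v$ be an admissible set of edges at $v$. Then $G$ has a crossing-free monotone drawing with the same vertices, in which every edge meets the same leaves as in $\mathcal D$, and which agrees with $\mathcal D$ on every $F_v$.*

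**Theorem 2.** *On the closed orientable surface of genus 2, there are a Morse function and a monotone drawing in which any two edges cross an even number of times, but which is not equivalent to any crossing-free monotone drawing with the same vertices.*

Thus crossings must be counted run by run, even if the edges are allowed to change their leaves.

In the plane with $h=x$, two edges have at most one run. The same holds on the sphere if the critical points have distinct heights. Indeed, suppose that two edges meet different leaves at a height between two runs. The closure of one of these leaves is a simple closed curve. It is crossed exactly once by a closed curve made of pieces of the two edges and of two other leaves, which is impossible. In these cases, "locally even" just means that non-adjacent edges cross evenly. So Theorem 1 contains the theorems quoted above for the plane and the cylinder, and extends them to spheres with any number of saddles.

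The proof starts from the intersection argument of Cairns and Nikolayevsky [CN00]. The idea of cutting a surface into planar graphs with matched rotations comes from Fulek and C. D. Tóth [FT22], who build on work of Carmesin. Our reductions are modulo 2 counterparts of the operations of Bläsius, Fink, and Rutter [BFR23]. In general, such operations may end in a winding obstruction that parity does not detect. The main new point is that for a height function this never happens; see condition (b) in Section 2.

We do not know whether an example as in Theorem 2 exists on the torus.

## 2 Proof of Theorem 1

We first prove a statement about abstract graphs, Lemma 2.6, and then apply it to pieces of $\mathcal D$. These auxiliary graphs may have parallel edges, but no loops. The set of edges at $v$ is denoted by $E_v$. Sets of edges are regarded as vectors over $\mathbb Z_2$, and the values of all bilinear forms are taken modulo 2. A set is *even* if its size is even. A *cycle* is an edge set $x$ such that $x_v=x\cap E_v$ is even for every $v$.

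A *pseudo-rotation* of a finite set $E$ is a bilinear form $\beta$ on the even subsets of $E$ with $\beta(x,x)=|x|/2$. Applying this to $x+y$, we get
$$\beta(x,y)+\beta(y,x)=|x\cap y|. \tag{1}$$
The *reverse* of $\beta$ is the form $(x,y)\mapsto\beta(y,x)$. Pseudo-rotations can be restricted to subsets of $E$.

A *rotation* is a cyclic order. It defines a pseudo-rotation: cut it to a linear order, and count the pairs $(e,f)\in x\times y$ with $e<f$. As $x$ and $y$ are even, the place of the cut does not matter. Here $\beta(\{a,b\},\{a,c\})=0$ exactly when $a,b,c$ occur in this cyclic order, so we identify a rotation with its form. We will use three elementary facts.

- For a rotation and disjoint pairs $x,y$, we have $\beta(x,y)=1$ exactly when the pairs alternate.
- Every pseudo-rotation of at most three elements is a rotation.
- Two rotations that agree on their common elements have a common extension. (Cut both at a common element, if there is one, and merge the linear orders.)

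Given a pseudo-rotation $\beta_v$ of $E_v$ for every vertex of a graph, put
$$I_\beta(x,y)=|x\cap y|+\sum_v\beta_v(x_v,y_v)$$
for cycles $x,y$. The system $\beta$ is *flat* if $I_\beta=0$. A system of rotations is *planar* if it consists of the clockwise orders in a crossing-free drawing on an oriented sphere.

**Lemma 2.1.** *(i) For a drawing on an oriented sphere with clockwise rotations $\rho$, we have*
$$I_\rho(x,y)=\sum_{e\in x,\ f\in y,\ e\ne f}\mathrm{cr}(e,f),$$
*where $\mathrm{cr}(e,f)$ is the number of crossings of $e$ and $f$.*

*(ii) A system of rotations is flat if and only if it is planar.*

**Proof.** Consider a drawing on any closed oriented surface. We draw a copy of $y$ in general position with respect to $x$.

Around a vertex $v$, take a small circle, and cut the rotation to a linear order. Move $v$ to a point of the circle after the last edge, and put its copy before the first edge. Inside the circle, draw the edges as chords, letting the copy of each $f\in y$ enter just before $f$. Then $e\in x$ crosses the copy of $f$ near $v$ exactly when $e<f$.

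Outside the circles, the copies follow the original edges. The copy of an edge of $x\cap y$ has to change sides once. Hence the intersection number of $x$ and $y$ modulo 2 is $I_\rho(x,y)+\sum\mathrm{cr}(e,f)$. On the sphere this number is 0. This gives (i), and shows that planar systems are flat.

Conversely, a system of rotations defines a cellular embedding of each component in a closed oriented surface. The cycles generate the first homology of this surface over $\mathbb Z_2$, and the intersection form is nondegenerate. If the system is flat, the surface must therefore be a sphere. $\Box$

Call $v$ *splittable* if there is a partition $E_v=A\cup B$ with $|A|,|B|\ge2$ such that $\beta_v(x,y)=0$ for all even $x\subseteq A$, $y\subseteq B$. To *split* $v$, choose $a\in A$ and $b\in B$. Replace $v$ by vertices $v_A,v_B$, incident to $A$ and $B$ respectively, and joined by a new edge $g$. Give $v_A$ the restriction of $\beta_v$ to $A\cup\{b\}$, with $g$ in the role of $b$. Give $v_B$ the restriction to $B\cup\{a\}$, with $g$ in the role of $a$.

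**Lemma 2.2.** *Splitting a vertex preserves flatness.*

**Proof.** Let $m=\{a,b\}$. For a cycle $x$, write $x_v=x'+x''+sm$, where $x'\subseteq A$ and $x''\subseteq B$ are even and $s\in\mathbb Z_2$. The corresponding new cycle contains $g$ exactly when $s=1$. Write $y_v=y'+y''+tm$ in the same way. The contribution of $v_A$, $v_B$, and $g$ to $I(x,y)$ is
$$\beta_v(x'+sm,\,y'+tm)+\beta_v(x''+sm,\,y''+tm)+st.$$
This equals $\beta_v(x_v,y_v)$, because $\beta_v(m,m)=1$ and, by the assumption and (1), $\beta_v(x',y'')=\beta_v(x'',y')=0$. $\Box$

Let $v$ be a vertex of degree at least 4 in a component $K$. Form $K^*$ by giving each edge of $E_v$ a separate endpoint, its *tip*, in place of $v$. We say that $v$ is a *pole* with *opposite* $w$ if the tips lie in distinct components of $K^*-w$. The component containing the tip of $e$, together with its edges to $w$, is the *branch* of $e$. Every branch has exactly one edge at $v$ and at least one at $w$.

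**Lemma 2.3.** *In a flat system, if $\deg v\ge4$ and $K-v$ is connected, then $v$ is splittable or a pole.*

**Proof.** Suppose that $K^*$ contains two disjoint paths, each joining two tips. Extend them to a spanning tree of $K^*$, and delete an edge separating them. The two subtrees define a partition $E_v=A\cup B$ with $|A|,|B|\ge 2$. Even sets $x\subseteq A$ and $y\subseteq B$ extend within these subtrees to cycles of $K$ that meet only at $v$. Flatness gives $\beta_v(x,y)=0$, so $v$ is splittable.

Now suppose that there are no two such paths. A minimal subtree of $K^*$ containing all tips cannot have two vertices of degree at least 3. So it consists of at least four legs issuing from a vertex $w$. If two legs were connected in $K^*-w$, a shortest path between distinct legs would give a path between two tips that avoids $w$ and the other legs. Two other legs would form a second path, disjoint from it. Hence $v$ is a pole. $\Box$

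**Lemma 2.4.** *Let $v$ be a pole with opposite $w$.*

*(i) For each $e\in E_v$, choose an edge $e'\in E_w$ in its branch. In a flat system, the map $e\mapsto e'$ takes $\beta_v$ to the reverse of the restriction of $\beta_w$ to the chosen edges.*

*(ii) Let $\rho$ be planar, and let $\pi$ be a rotation of $E_v$ that agrees with $\rho_v$ on a set $F$. There is a planar system that has rotation $\pi$ at $v$ and equals $\rho$ away from $v$ and $w$. At $w$, it agrees with $\rho_w$ on the set of all edges outside the branches of $E_v\setminus F$.*

**Proof.** (i) In the branch of $e$, take a path $P_e$ from $v$ to $w$ ending with $e'$. For even $x,y\subseteq E_v$, let $x',y'$ be their images, and apply flatness to the cycles $\sum_{e\in x}P_e$ and $\sum_{e\in y}P_e$. Each edge and each inner vertex of a common path contributes 1, so the path contributes 1 in total. Thus $\beta_v(x,y)+\beta_w(x',y')+|x\cap y|=0$, and (1) applies.

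(ii) We may assume that $|F|\ge2$. Remove the branches of $E_v\setminus F$ from a crossing-free drawing, and put them back one at a time.

Every face at $v$ is incident to $w$, since its boundary leaves $v$ along one branch and first returns along another. In the drawing of a single branch, $v$ and $w$ lie on a common face, since they were joined by a path in another branch. Hence a branch can be inserted in any corner at $v$ without changing its inner rotations. Choose the corners according to $\pi$. $\Box$

A *network* consists of a graph, a flat system $\beta$, and the following data.

- Some vertices form disjoint ordered pairs $(u,v)$, called *pipes*. Here $u$ is an *exit* and $v$ is an *entry*. The sets $E_u$ and $E_v$ are identified by a bijection, and their size is the *degree* of the pipe. Each pipe prescribes that the forms at its two ends be equal, or that they be reverse to each other. Forms that obey this are said to *match*. We require that $\beta_u$ and $\beta_v$ match.
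- Every other vertex $v$ has a set $F_v\subseteq E_v$ of *pinned* edges, on which $\beta_v$ is a rotation.

A *realization* is a planar system of rotations that match on every pipe and agree with $\beta_v$ on every $F_v$.

**Lemma 2.5.** *Every network without pipes has a realization.*

**Proof.** Call $v$ *loose* if $F_v\ne E_v$. We use induction on $\sum3^{\deg v}$, summed over the loose vertices. If there are none, apply Lemma 2.1(ii).

Otherwise, let $v$ be a loose vertex of maximum degree, and let $K$ be its component. If $\beta_v$ is a rotation, pin all edges at $v$ and apply induction. So assume that it is not. Then $\deg v\ge4$, and by Lemma 2.3 there are three cases.

**Case 1.** $K-v$ is disconnected.

Partition $E_v$ into classes $A_1,\dots,A_k$ according to the components of $K-v$. Even subsets $x\subseteq A_i$ and $y\subseteq A_j$ with $i\ne j$ extend to cycles meeting only at $v$, so $\beta_v(x,y)=0$. In particular, no two classes alternate in the pinned order.

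Replace $v$ by $k$ separate vertices, one for each class, and restrict $\beta_v$ and $F_v$ accordingly. The system remains flat. By induction it has a realization, with some rotation $\rho_i$ of each $A_i$.

Start with the pinned order of $F_v$, and insert the other edges one by one. Put an edge of $A_i$ immediately after its $\rho_i$-predecessor among the edges of $A_i$ already present, or anywhere if there are none. The resulting rotation of $E_v$ extends every $\rho_i$, and no two classes alternate in it. Its form therefore vanishes on even subsets of different classes. Every cycle of $K$ is a sum of cycles of the $k$ pieces, so the resulting system of rotations is flat, and hence planar.

**Case 2.** $v$ is splittable.

Split $v$, choosing each of $a,b$ in $F_v$ if possible. Pin the edges corresponding to $F_v\cap(A\cup\{b\})$ at $v_A$, and those corresponding to $F_v\cap(B\cup\{a\})$ at $v_B$. Take a realization by induction, and contract $g$. The sets $F_v\cap A$ and $F_v\cap B$ do not alternate in the pinned order, so they are complementary intervals of it. Therefore the contraction restores this order.

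**Case 3.** $v$ is a pole with opposite $w$.

By Lemma 2.4(i), $\beta_w$ is not a rotation, so $w$ is loose. By maximality, $\deg w=\deg v$, and the branches identify $E_w$ with $E_v$. Under this identification, $\beta_w$ is the reverse of $\beta_v$, and $x_w=x_v$ for every cycle $x$.

The restrictions of $\beta_v$ to $F_v$ and to $F_w$ are rotations. Extend them to a rotation $\pi$ of $E_v$. Replace $\beta_v$ by $\pi$, and $\beta_w$ by the reverse of $\pi$. By (1), the joint contribution of $v$ and $w$ to $I(x,y)$ is $|x_v\cap y_v|$ both before and after the change. So the system remains flat. Pin all edges at $v$ and $w$, and apply induction. $\Box$

We call a network *layered* if it has the following two properties.

**(a)** Its components can be labeled by real numbers so that, in every pipe, the component of the exit has a smaller label than that of the entry.

**(b)** Every component contains a connected, possibly empty, set of vertices that includes no exit and meets every nonempty cycle of the component. It also contains such a set that includes no entry.

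**Lemma 2.6.** *Every layered network has a realization.*

**Proof.** We use induction on the sum of $3^{d}$ over the degrees $d$ of the pipes. If there are no pipes, apply Lemma 2.5.

Let $(u,v)$ be a pipe of maximum degree $d$, and write $E$ for the identified sets $E_u$ and $E_v$. By (a), $u$ and $v$ lie in different components. If $d\le3$, then $\beta_u$ and $\beta_v$ are rotations. We can then delete the pipe, pin all edges at $u$ and $v$, and apply induction. So let $d\ge4$.

**Case 1.** Some $e\in E$ is a cut edge at $u$, and some $f\in E$ is a cut edge at $v$.

Detach $e$ from $u$ and $f$ from $v$, giving each a new endpoint of degree one. Restrict $\beta_u$ to $E-e$ and $\beta_v$ to $E-f$. No cycle is affected.

Add a new component with two vertices $p,q$, joined by one edge for each element of $E\setminus\{e,f\}$. If $e\ne f$, also attach a pendant edge named $f$ to $p$, and one named $e$ to $q$. Thus $E_p=E-e$ and $E_q=E-f$. Give $p$ the reverse of the original $\beta_u$ restricted to $E-e$. Give $q$ the original $\beta_u$ restricted to $E-f$. By (1), the new component is flat.

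Replace $(u,v)$ by a pipe $(u,p)$ prescribing reverse forms, and a pipe $(q,v)$ with the same prescription as $(u,v)$. Both have degree $d-1$.

For (a), the pieces of the old components keep their labels, and the new component gets a label between those of $u$ and $v$. For (b), intersect the old sets with the pieces, and use $\{p\}$ and $\{q\}$ in the new component.

By induction, there is a realization $\rho$. By planarity, $\rho_q$ and the reverse of $\rho_p$ agree on $E\setminus\{e,f\}$. Hence $\rho_u$ and $\rho_q$ extend to a rotation $\pi$ of $E$. Reattach $e$ and $f$ so that $u$ has rotation $\pi$ and $v$ has the matching one. This preserves planarity, because both are cut edges. Finally, discard the new component.

**Case 2.** One of $u,v$ is incident to no cut edge.

By symmetry, assume that it is the entry $v$. Let $K$ be its component, and let $R$ be the set in (b) that includes no entry. Each component of $K-v$ is joined to $v$ by at least two edges, so it meets $R$. Since $R$ is connected and avoids $v$, the graph $K-v$ is connected. By Lemma 2.3, there are three subcases.

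*Subcase 2.1: $v$ is splittable.*

Then $u$ is splittable with the same partition. Split both, using the same $a$ and $b$. Replace $(u,v)$ by the pipes $(u_A,v_A)$ and $(u_B,v_B)$, with the same prescription. Both have degree less than $d$.

The network remains layered: if a set in (b) contained a split vertex, put both of its halves in that set. Take a realization by induction, and contract the two new edges. The resulting rotations at $u$ and $v$ match.

*Subcase 2.2: $v$ is a pole, and its opposite $w$ belongs to no pipe.*

Let $F$ be the set of edges at $v$ whose branches contain an edge of $F_w$. By Lemma 2.4(i), $\beta_v$ is a rotation on $F$. Delete the pipe, pin $F$ at both $u$ and $v$, and take a realization by induction.

The rotations at $u$ and $v$ match on $F$. By Lemma 2.4(ii), we can make them match on all of $E$, changing only the rotations at $v$ and $w$ and keeping the order of $F_w$.

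*Subcase 2.3: $v$ is a pole, and its opposite $w$ belongs to a pipe.*

By maximality, $\deg w=d$. So the branches identify $E_w$ with $E_v$, and $\beta_w$ is the reverse of $\beta_v$.

The vertex $w$ cannot be an entry. Otherwise $R$ would avoid both $v$ and $w$, and so it would meet at most one branch. Two other branches would contain a nonempty cycle missing $R$.

Hence $w$ is the exit of a pipe $(w,z)$. Replace $(u,v)$ and $(w,z)$ by the single pipe $(u,z)$, composing the identifications and the prescriptions along $u,v,w,z$. Pin nothing at $v$ and $w$. The labels increase from $u$ to $K$ and from $K$ to $z$, so the network is still layered.

Take a realization by induction. By Lemma 2.4(ii), we can make the rotation at $v$ match that at $u$. By Lemma 2.4(i), the rotation at $w$ is then the reverse of that at $v$, so it matches the rotation at $z$. $\Box$

We now turn to the drawing $\mathcal D$. After a small perturbation, no crossing has the height of a critical point. Attach to each vertex $v$ two short monotone pendant edges that cross nothing, one upward and one downward, and add them to $F_v$. Their new endpoints get distinct noncritical heights. The hypotheses still hold. Since $F_v$ now has edges on both sides of $v$, it suffices to preserve its cyclic order. The added edges are deleted at the end.

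Choose a finite set of *cut heights* that includes the heights of all critical points and avoids those of the vertices and crossings. Choose it so that at most one vertex lies between any two consecutive cut heights. The leaves at cut heights are called *gates*. The components of the parts of $S$ strictly between consecutive cut heights are called *bands*.

A band is the product of an interval of heights with a circle or a segment, so it is an annulus or a rectangle. Each gate borders one band from below and one from above. Each end of a band is either a single circular gate, or a possibly empty sequence of arc gates separated by critical points.

For each band $B$, we define a graph $X_B$ drawn on a sphere. Start with the part of $\mathcal D$ in $B$. If $B$ is a rectangle, glue together its two sides on $\partial S$, and regard the resulting *seam* as an extra edge. Close both ends of the annulus with disks, and orient the sphere arbitrarily. Inside the disks, draw the following without crossings.

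- For each gate of the given end, add a vertex, and extend to it all edges that meet this gate.
- Unless the end is a circular gate, add a central vertex, the *hub*. Join it to each gate vertex of this end by an edge, called a *marker*. Extend the seam, if there is one, to the hub.

Let $X$ be the disjoint union of the graphs $X_B$, and let $\rho$ be its system of clockwise rotations. The two vertices of each gate form a pipe, with the exit in the lower band. Pieces of the same edge of $G$ are identified, and so are the two markers, if present. The pipe prescribes equal or reverse forms according to whether the clockwise orders at its ends run along the gate in the same or in opposite directions. Pin all edges at the hubs, and pin $F_v$ at each original vertex $v$ of $G$.

Next we define a flat system. If two edges with a common endpoint $v$ cross oddly in their run containing $v$, count $v$ as one more, *fictitious* crossing. Now every run has an even number of crossings. For distinct edges $e,f$ at a vertex $p$ of $X$, define $\varepsilon_p(e,f)\in\mathbb Z_2$ as follows.

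- Suppose that $p$ belongs to a gate and that $e,f$ are pieces of edges of $G$. Consider the run of these edges that contains the gate. Let $\varepsilon_p(e,f)$ be the parity of the number of its crossings, real or fictitious, below the gate. This is also the parity of the number above the gate.
- If $p$ is a vertex of $G$, let $\varepsilon_p(e,f)=1$ exactly when $e$ and $f$ have a fictitious crossing at $p$.
- In all other cases, let $\varepsilon_p(e,f)=0$.

For distinct edges $e,f$ of $X_B$, we have
$$\mathrm{cr}(e,f)\equiv\sum_{p\in e\cap f}\varepsilon_p(e,f)\pmod 2, \tag{2}$$
where $p$ ranges over their common endpoints. Indeed, suppose that both are pieces of edges of $G$. Their run continues past an end of $B$ exactly when they share a gate vertex at that end. So the two sides of (2) together count each crossing of this run once. If one of $e,f$ is a marker or a seam, both sides vanish.

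Put
$$\beta_p(x,y)=\rho_p(x,y)+\sum_{e\in x,\ f\in y,\ e\ne f}\varepsilon_p(e,f).$$
The added form is symmetric and vanishes for $x=y$, so $\beta_p$ is a pseudo-rotation. It is the same at the two ends of a pipe, so $\beta$ matches on the pipes. It vanishes on the pinned sets, so $\beta$ agrees there with $\rho$. By (2) and Lemma 2.1(i), $\beta$ is flat.

This network is layered. For (a), label the components of $X_B$ by the middle height of $B$. For (b), observe that the vertices in each disk induce a tree. Take the tree in the lower disk, together with the vertex of $G$ in $B$ if there is one adjacent to this tree. This set is connected and includes no exit. What remains of $X_B$ is the upper tree, possibly with one pendant edge, since the only vertices with no downward edge are endpoints of added edges. So the set meets every nonempty cycle of $X_B$. The set including no entry is obtained symmetrically.

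By Lemma 2.6, the network has a realization. On each gate, it determines an order of the edges meeting the gate, and this order is the same from both sides. It is a cyclic order on a circle, and a linear order, obtained by cutting at the marker, on an arc. Choose distinct points on the gate in this order.

Fix a band $B$, and contract the markers in the planar embedding of $X_B$. The two trees become vertices $p$ and $q$. Since the hubs are pinned, the rotations at $p$ and $q$ are the cyclic orders of the chosen points, and of the seam, around the two ends of the annulus.

There is at most one further vertex $v$. Either it has degree one, or it is adjacent to both $p$ and $q$. In the latter case, all edges other than those between $p$ and $v$ are incident to $q$. They therefore lie in a single region bounded by the edges between $p$ and $v$, so these edges form a consecutive bundle at both ends. The same holds for the edges between $v$ and $q$.

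Thus the embedding consists of parallel edges from $p$ to $q$, apart from a pendant edge or one pair of bundles joined at $v$. Such an embedding can be drawn in the annulus with non-crossing monotone arcs and the same rotations. A homeomorphism of the annulus that preserves heights and orientation moves $v$, the seam, and the ends of the arcs to their prescribed positions.

These drawings fit together along the gates to form a crossing-free monotone drawing of $G$ with the same vertices. Every edge passes through the same gates and bands as in $\mathcal D$, so it meets the same leaves. The order of every $F_v$ is preserved. This proves Theorem 1. $\Box$

**Remark.** One admissible set per vertex is all that can be kept, even in the plane. Let $e_1,e_2,e_3,e_4$ leave a vertex $u$ upward in this order, where $e_1$ and $e_4$ are two sides of a triangle. Let $e_2$ be a short pendant edge. Let $e_3$ be a pendant edge that crosses $e_1$ once, crosses nothing else, and ends higher than the triangle. Both $\{e_1,e_2\}$ and $\{e_2,e_3,e_4\}$ are admissible. Keeping both orders would trap $e_3$ inside the triangle.

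## 3 Proof of Theorem 2

Let $\Gamma$ be the directed graph with junctions $x_1,x_2,x_3,x_4$, at increasing heights, that is the union of three upward paths
$$e=s_e\,x_1x_2x_3x_4\,t_e,\qquad f=s_f\,x_1x_3\,t_f,\qquad g=s_g\,x_2x_4\,t_g.$$
Replace every edge of $\Gamma$ by a vertical tube, and close the tubes at the six terminals with caps. At each junction, let the two lower tubes merge at a saddle into a short tube, the *waist*, which splits at a second saddle into the two upper tubes. Glue the pieces orientably. Since $\Gamma$ has 10 vertices and 11 edges, we obtain a closed surface of genus 2 with a Morse function.

Draw a crossing-free monotone graph $W$, with one vertex in each waist and one in each tube. Join each waist vertex to the vertices in the four adjacent tubes. A level circle that meets $W$ in a single point becomes an interval when this point is deleted. The orientation of the surface directs this interval from left to right.

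Consider any monotone arcs that avoid $W$ and one another. They keep their left-to-right order along a tube. Just below the vertex of a waist, the two edges of $W$ are adjacent on the level circle. Also, the curves coming from one lower tube, including its edge of $W$, are consecutive on this circle. Therefore the following holds.

$(*)$ *In a waist, the arcs from one lower tube, called the left one, precede the arcs from the other, and the order within each tube is preserved. The same is true of the upper tubes.*

Which tube is the left one depends only on the order of the corresponding two edges of $W$ at the waist vertex. We can choose these orders freely, and we choose them as follows. Each tube is named after its path in $\Gamma$.

| junction | lower left | lower right | upper left | upper right |
|---|---|---|---|---|
| $x_1$ | $e$ | $f$ | $f$ | $e$ |
| $x_2$ | $g$ | $e$ | $e$ | $g$ |
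| $x_3$ | $e$ | $f$ | $f$ | $e$ |
| $x_4$ | $e$ | $g$ | $g$ | $e$ |

Add three monotone edges $e,f,g$ that follow their paths, avoid $W$, and cross once in every waist. Put their endpoints in the six terminal tubes, farther from the caps than the vertices of $W$. The edge $e$ crosses each of $f$ and $g$ twice, and there are no other crossings. So any two edges cross an even number of times.

Suppose that there is an equivalent crossing-free monotone drawing with the same vertices. Each edge of $W$ has only one monotone route through the tubes, and the orders at the waist vertices are unchanged. Hence $(*)$ holds for the new edges $e,f,g$, with the same table.

The edge $f$ must leave the waist of $x_3$ through the upper left tube. Neither $e$ nor $g$ can enter this tube, since it is a dead end. So no edge lies to the left of $f$ in the waist of $x_3$. On the other hand, $e$ and $f$ both pass through the waist of $x_1$, with $e$ on the left.

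**Case 1.** $f$ leaves $x_1$ through the left tube.

Then so does $e$. This tube leads to $x_3$, and $e$ arrives there to the left of $f$, a contradiction.

**Case 2.** $f$ leaves $x_1$ through the right tube.

Then $f$ enters $x_2$ from the right, while $g$ enters it from the left. Since $t_f$ cannot be reached from $x_4$, the edge $f$ leaves $x_2$ through the left tube, and therefore so does $g$. Thus $g$ arrives at $x_3$ to the left of $f$, again a contradiction. $\Box$
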